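\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\cl}{\operatorname{cl}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[The topological representation theorem]{A short proof of the
topological representation theorem for oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every oriented matroid is represented by an
arrangement of pseudospheres, unique up to homeomorphism. The existence proof
needs neither a shelling nor the Sch\"onflies theorem. It rests on one
observation: if some cell failed to be a ball, then reversing any one of its
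signs would give another such cell.
\end{abstract}

\maketitle

\section{Introduction}

A real matrix can be read as a vector configuration or as an arrangement of
great spheres, and much of its geometry is carried by the signs of its maximal
minors. Oriented matroids axiomatize these signs. They can be described by
circuits, covectors, chirotopes or hyperline sequences; see \cite{A,BLSWZ} for
the general theory. Not every oriented matroid comes from a matrix, but every
one comes from an arrangement of pseudospheres. This is the topological
representation theorem of Folkman and Lawrence \cite{FL}.

Edmonds and Mandel \cite{EM} showed that the arrangement can be chosen piecewise
linear (PL). The standard proof \cite[Chapters 4 and 5]{BLSWZ} descends from
their work. One shows that the covectors form a graded, thin lattice, orders the
topes so as to obtain a shelling, and applies a recognition theorem for
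shellable complexes, whose PL part rests on Newman's theorem about the
complement of a ball in a sphere. Bokowski, King, Mock and Streinu \cite{BKMS}
found another route, starting from hyperline sequences and from the rank $3$
case \cite{BMS}. They insert one pseudosphere at a time and build its embedding
skeleton by skeleton, using the generalized Sch\"onflies theorem and a theorem
of Kirby.

We prove the theorem in the form stated in \cite{BKMS}, including uniqueness
among all tame arrangements. Here is the idea. The covectors define a complex,
and the task is to show that each of its cells is bounded by a sphere. By
induction, only a top cell $T$ can be in doubt. Delete an element $e$. If $T$
is unchanged, induction applies again. Otherwise $T$ merges with its neighbour
across $e$. The merged cell is bounded by a sphere, and Newman's theorem shows
that either both halves are bounded by spheres or neither is. So a bad cell has
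a bad neighbour across \emph{every} element. But then all sign patterns occur,
and the complex is that of the coordinate hyperplanes, whose cells are simplices.

This argument, which to our knowledge is new, replaces the lattice theory, the
ordering of the topes and the shelling in the standard proof. In contrast to
\cite{BKMS}, no embedding has to be constructed or shown to be tame, and rank
$3$ plays no special role. The other ingredients have clear precedents. The use
of the order complex and of Newman's theorem goes back to \cite{EM}, and cutting
cells by one element at a time is the scheme of \cite{BKMS}. We place the
complex in $\R^E$ as is done for real Bergman fans \cite{Ce}. The passage from
chirotopes to covectors is classical \cite{BL,L}, and Lemma~\ref{lem:farkas} is
a form of Minty's painting lemma \cite{M} with its usual induction.

We prove everything that we need about oriented matroids and arrangements.
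Besides elementary matroid theory and elementary topology, we quote Newman's
theorem and, for uniqueness only, the theorems of Brown and of Chernavsky and
Kirby. The latter two are also used in \cite{BKMS}.

Sections~\ref{sec:hls} and~\ref{sec:chi} lead from hyperline sequences to
covectors. A reader who starts from the covector axioms needs only
Definition~\ref{def:system} and the notation around it.
Section~\ref{sec:sphere} contains the argument sketched above. In
Section~\ref{sec:arr} we show that every arrangement is homeomorphic to its
combinatorial model, and in Section~\ref{sec:read} we read off its chirotope.
The representation theorem is stated and deduced in Section~\ref{sec:trt}.

\section{Hyperline sequences}\label{sec:hls}

We recall the definition from \cite{BKMS}. Let $E$ be a finite non-empty set.
The \term{signed indices} are the symbols $e$ and $\overline e$ for $e\in E$,
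with $\overline{\overline e}=e$.

\begin{definition}
A \term{hyperline sequence} $X$ over $E=E(X)$, its \term{positive bases} and
its negative $-X$ are defined by recursion on the rank $r$.

For $r=1$, $X$ is a set containing exactly one of $e,\overline e$ for each
$e\in E$. The positive bases are the $[x]$ with $x\in X$, and $-X=\overline X$.

For $r=2$, $X$ is a cyclically ordered partition $(X^0,\dots,X^{2k-1})$ of the
signed indices, with $k\ge2$ and $X^{a+k}=\overline{X^a}$. The positive bases
are the $[x,y]$ with $x\in X^a$, $y\in X^{a+b}$ and $0<b<k$. Reversing the
cyclic order gives $-X$.

For $r>2$, $X$ is a non-empty set of \term{hyperlines} $(Y|Z)$, where $Y$ and
$Z$ are hyperline sequences of ranks $r-2$ and $2$. A positive base of $X$ is a
positive base of such a $Y$ followed by one of the corresponding $Z$, and
$-X$ consists of the pairs $(Y|-Z)$. One requires the following.
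\begin{itemize}
\item[(H1)] For each hyperline, $E(Y)$ and $E(Z)$ partition $E$.
\item[(H2)] If $(Y|Z),(Y'|Z')\in X$ and the elements of a positive base of $Y'$
lie in $E(Y)$, then $(Y'|Z')$ is $(Y|Z)$ or $(-Y|-Z)$.
\item[(H3)] If $[x_1,\dots,x_r]$ and $[y_1,\dots,y_r]$ are positive bases, then
so is $[x_1,\dots,x_{r-1},y]$ for some $y$ among the $y_j$ and $\overline{y_j}$.
\item[(H4)] If $[x_1,\dots,x_r]$ is a positive base, then so is
$[x_1,\dots,x_{r-3},\overline{x_{r-1}},x_{r-2},x_r]$.
\end{itemize}
\end{definition}

A function of $r$ signed indices is \term{alternating} if it changes sign when
two arguments are exchanged or one is barred. The next lemma extracts all that
we use from the definition.

\begin{lemma}\label{lem:hls}
For a hyperline sequence $X$ of rank $r$ there is a unique alternating function
$\chi=\chi_X$ with values in $\{-1,0,1\}$ that equals $1$ exactly on the positive
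bases. It determines $X$, and it has the following properties.
\begin{itemize}
\item[(M)] The $r$-subsets of $E$ on which $\chi\ne0$ are the bases of a
matroid without loops.
\item[(P)] For each independent $(r-2)$-tuple $I$ there are vectors
$v_e\in\R^2$, $e\in E$, with $\chi(I,a,b)=\sgn\det(v_a,v_b)$ for all $a,b\in E$.
\end{itemize}
\end{lemma}

\begin{proof}
Rank $1$ is clear. In rank $2$, represent each $x\in X^a$ by the unit vector at
angle $\pi a/k$. Let $r>2$ and use induction. The positive bases are stable under
the moves $(x_i,x_{i+1})\mapsto(\overline{x_{i+1}},x_i)$, by (H4) for $i=r-2$
and by induction for the other $i$. These moves generate all signed permutations
of determinant $1$.

Let $(Y|Z)\in X$ and let $I$ be a positive base of $Y$. Since $I$ is not a
positive base of $-Y$, (H2) shows that $[I,x,y]$ is positive for $X$ exactly when
$[x,y]$ is positive for $Z$. In particular, $[I,x,y]$ and $[I,x,\overline y]$ are
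never both positive, so $\chi$ exists. Axiom (H3) is now basis exchange, and (H1)
excludes loops by induction. Every independent $(r-2)$-tuple begins a positive
base, so (P) follows from the rank $2$ case, with $v_e=0$ for $e\in E(Y)$.

Finally, fix a positive base $[I,x,y]$ in $(Y|Z)$. We have just recovered $Z$,
and hence $E(Y)$, from $\chi$ and this base. By (H2), a tuple $J$ over $E(Y)$ is
positive for $Y$ exactly when $\chi(J,x,y)=1$, because $[x,y]$ is not positive
for $-Z$. This recovers $Y$ by induction. Thus $\chi$ determines all hyperlines.
\end{proof}

\section{Chirotopes and covectors}\label{sec:chi}

We call $\chi_X$ the \term{chirotope} of $X$. In this section we derive from it
the sign vectors that will label the cells of the arrangement.

Put $\Sigma=\{-1,0,1\}$. A \term{sign vector} is an element $U\in\Sigma^E$, its
zero set is $z(U)$, and its restriction to $R\subset E$ is $U|_R$. We write
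$U\le V$ if $U_e\in\{0,V_e\}$ for all $e$. The \term{composition} $U\circ V$ has
entry $U_e$ where $U_e\neq0$, and $V_e$ elsewhere. We call $U$ and $V$
\term{orthogonal} if the products $U_eV_e$ are all zero or take both signs.

\begin{definition}\label{def:system}
A \term{sign system} is a set $L\subset\Sigma^E$ with the following properties.
\begin{itemize}
\item[(L1)] $L$ contains $0$ and is closed under composition.
\item[(L2)] If $U,V\in L$ agree on $R\subset E$ and differ at $e$, then every
sign occurs at $e$ among the members of $L$ that agree with them on $R$.
\end{itemize}
\end{definition}

The restriction $L_R=\{U|_R: U\in L\}$ and the contraction
$L/e=\{U|_{E\setminus e}: U\in L,\ U_e=0\}$ are again sign systems. The usual
covector axioms give (L2) at once: use elimination if $U_e=-V_e$, and use
$U\circ(-V)$ if $U_e=0$. We now verify it directly from (M) and (P).

Fix $\chi$ as in Lemma~\ref{lem:hls}, and write $\cl$ for closure in its matroid.
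The \term{cocircuits} are the sign vectors $\pm\chi(H,\cdot)$, where $H$ is an
independent $(r-1)$-tuple. The zero set of such a vector is the hyperplane
$\cl(H)$, and it determines the cocircuit up to sign. Indeed, any two bases of
a hyperplane are joined by single exchanges, and if $(I,a)$ and $(I,b)$ span the
same hyperplane, then $v_a$ and $v_b$ in (P) are non-zero and parallel. A
\term{covector} is a composition of cocircuits, or $0$.

For a spanning set $S=\{s_0,\dots,s_r\}$ of $r+1$ elements, put
$$C_{s_i}=(-1)^i\chi(s_0,\dots,s_{i-1},s_{i+1},\dots,s_r)$$
and $C_e=0$ for $e\notin S$. The vectors $\pm C$ are the \term{circuits}. The
support of $C$ is the unique minimal dependent subset of $S$.

\begin{lemma}\label{lem:orth}
Every circuit is orthogonal to every cocircuit.
\end{lemma}

\begin{proof}
Otherwise there are a circuit $C$, coming from a set $S$, and a cocircuit $D$
with $C_eD_e\ge0$ for all $e$ and $C_aD_a>0$ for some $a$. Choose such a $D$ with
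as many zeros in $S$ as possible, and let $J$ be a basis of $S\cap z(D)$. If
$|J|=r-1$, then $S=J\cup\{a,b\}$ for some $b$, and $D=\pm\chi(J,\cdot)$. Since
$\chi$ is alternating, $C_bD_b=-C_aD_a<0$, a contradiction.

If $|J|<r-1$, choose $b\in S$ such that $J\cup\{a,b\}$ is independent of size
$|J|+2$; then $D_b\ne0$. Extend this set by elements of $z(D)$ to a basis
$I\cup\{a,b\}$, and apply (P) to $I$. As $I\subset z(D)$, we have
$D_e=\sgn\lambda(v_e)$ for a linear form $\lambda$ on $\R^2$. Move $\lambda$
along a segment, keeping $\lambda(v_a)$ fixed and taking $\lambda(v_b)$ to zero.
Stop as soon as $\lambda(v_s)=0$ for some $s\in S\setminus z(D)$. The signs of
$\lambda$ now form a cocircuit $\pm\chi(I,s,\cdot)$. No entry in $S$ has been
reversed, and the old zeros in $S$ remain, since $v_e=0$ for $e\in\cl(J)$. This
contradicts the choice of $D$.
\end{proof}

\begin{lemma}\label{lem:farkas}
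Let $R\subset E$, $W\in\Sigma^R$ and $W_f\ne0$. Then there is a cocircuit $D$
with $D_f=W_f$ and $D|_R\le W$, or there is a circuit $C$ supported in $R$ with
$C_f=W_f$ and $C_gW_g\ge0$ for all $g\in R$.
\end{lemma}

\begin{proof}
We use induction on the support of $W$. Suppose that it is $\{f\}$. If
$f\notin\cl(R\setminus f)$, then some hyperplane contains $R\setminus f$ but not
$f$, and this gives $D$. Otherwise extend a basis of $R\setminus f$ to a basis
$B$ of the matroid; then $B\cup f$ gives $C$.

Now let $g\ne f$ lie in the support. Apply the lemma to $W$ with its entry at $g$
replaced by $0$, and also to $W|_{R\setminus g}$. We are done if the first gives
a cocircuit or the second gives a circuit. Otherwise we have a circuit $C$ and a
cocircuit $D$ that are as required except possibly at $g$. Then $C_fD_f>0$ and
$C_hD_h\ge0$ for all $h\ne g$, so $C_gD_g<0$ by Lemma~\ref{lem:orth}. Hence one
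of $C,D$ agrees with $W$ at $g$.
\end{proof}

\begin{theorem}\label{thm:cov}
The covectors of $\chi$ form a sign system $L(\chi)$.
\end{theorem}

\begin{proof}
Only (L2) needs proof. Composition preserves orthogonality, so covectors are
orthogonal to circuits. Conversely, if $W\in\Sigma^R$ is orthogonal to all
circuits supported in $R$, then $W$ is the restriction of a covector: compose
the cocircuits that Lemma~\ref{lem:farkas} gives for the elements of its support.

Let covectors $U,V$ agree on $R$ and differ at $e$, and let $C$ be a circuit
supported in $R\cup e$ with $C_e\ne0$. The products $C_gU_g$, $g\in R$, take both
signs, since otherwise orthogonality would force $U_e=V_e$. So $U|_R$, extended
by any sign at $e$, is orthogonal to all circuits supported in $R\cup e$, and
is therefore the restriction of a covector.
\end{proof}

\section{The sphere of a sign system}\label{sec:sphere}

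The aim of this section is to turn a sign system into a sphere. We count the
empty set as a sphere of dimension $-1$. Two facts of PL topology are used; see
\cite[Lemma 1.10 and Corollary 3.13]{RS}.
\begin{itemize}
\item[(C)] \emph{Coning.} A homeomorphism between the boundaries of two balls
extends to the balls. The same holds in the PL category.
\item[(N)] \emph{Newman's theorem.} If a PL sphere is the union of two compact
polyhedra $P$ and $Q$, and $P$ is a PL ball with boundary $P\cap Q$, then $Q$ is
a PL ball with the same boundary.
\end{itemize}
In (N) the interior of $P$ is open in the sphere. So $P$ has full dimension and
$Q$ is the closure of its complement, as in the usual formulation. By (C), two PL
balls that meet exactly in their common boundary form a PL sphere.

Consider a space $K$ whose points $x$ carry \term{labels} $\sigma(x)\in\Sigma^E$.
For $R\subset E$ and $W\in\Sigma^R$, put
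$$K_{\le W}=\{x:\sigma(x)|_R\le W\},\qquad K_{<W}=\{x:\sigma(x)|_R<W\}.$$
In all our examples these sets are compact. We call $W\ne0$ \term{regular} in $K$
if $K_{\le W}$ is a ball with boundary $K_{<W}$.

\begin{lemma}\label{lem:cone}
Let $K$ and $K'$ have the same non-zero labels on $R$, and let $\mathcal I$ be a
downward closed subset of these labels, all of whose members are regular in $K$
and in $K'$. Then any homeomorphism between the parts with label $0$ on $R$
extends to a homeomorphism between the parts with labels in
$\mathcal I\cup\{0\}$ that preserves the labels on $R$. The same holds in the PL
category.
\end{lemma}

\begin{proof}
Go through the $W\in\mathcal I$ in increasing order, and extend the map from
$K_{<W}$ to $K_{\le W}$ by (C).
\end{proof}

The next lemma describes how an element $e$ cuts a cell; see
Figure~\ref{fig:cut}. A \term{lift} of $W\in L_{E\setminus e}$ is a member of $L$
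that restricts to $W$.

\begin{lemma}\label{lem:cut}
Suppose that the labels of $K$, together with $0$, form a sign system $L$. For
each non-zero $W\in L_{E\setminus e}$ one of the following holds.
\begin{itemize}
\item[(a)] $W$ has a single lift $U$, and $K_{\le W}=K_{\le U}$ and
$K_{<W}=K_{<U}$.
\item[(b)] $W$ has three lifts $W^+,W^0,W^-$. Put $F=K_{\le W^0}$ and
$H^\pm=\{x\in K_{<W}:\pm\sigma_e(x)\ge0\}$. Any two of $F,H^+,H^-$ meet in
$K_{<W^0}$, and
$$K_{<W^+}=F\cup H^+,\qquad K_{<W^-}=F\cup H^-,\qquad K_{<W}=H^+\cup H^-.$$
Moreover, $K_{\le W^+}$ and $K_{\le W^-}$ have union $K_{\le W}$ and
intersection $F$.
\end{itemize}
\end{lemma}

\begin{proof}
By (L2) there are one or three lifts. If $U$ is the only one and $V\in L$
satisfies $V|_{E\setminus e}\le W$, then $V\circ U$ is a lift of $W$, so
$V\le V\circ U=U$. This gives (a). The identities in (b) are immediate from the
definitions.
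\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\draw[thick] (0,0) ellipse (2 and 1);
\draw[thick] (0,-1)--(0,1);
\fill (0,1) circle (2pt) (0,-1) circle (2pt);
\node at (1.1,0) {$W^+$};
\node at (-1.1,0) {$W^-$};
\node[right] at (0,0.5) {$F$};
\node[right] at (2,0) {$H^+$};
\node[left] at (-2,0) {$H^-$};
\end{tikzpicture}
\caption{A cell cut by one element}\label{fig:cut}
\end{figure}

Now let $L$ be a sign system. Regard its members as points of $\R^E$, and let
$|L|$ be the union of the simplices spanned by the chains in $L\setminus\{0\}$.
This is a subcomplex of the barycentric subdivision of the boundary of the cube
$[-1,1]^E$. Label each point by the signs of its coordinates. For an interior
point of a simplex, this label is the largest member of the chain.

For the rest of this section, regularity is meant in the PL sense. For non-zero
$U\in L$, the set $|L|_{\le U}$ is the cone with apex $U$ over $|L|_{<U}$. So
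\emph{$U$ is regular exactly when $|L|_{<U}$ is a PL sphere.}

\begin{theorem}\label{thm:sphere}
Let $L$ be a sign system on $E$, and let $K=|L|$.
\begin{enumerate}
\item Every non-zero member of $L$ is regular in $K$.
\item If no non-zero member of $L$ vanishes on $B\subset E$, then there is a PL
homeomorphism $K\to|L_B|$ that preserves the labels on $B$.
\item $K$ is a PL sphere.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with an observation on non-zero $W\in L_{E\setminus e}$.
\begin{itemize}
\item[$(*)$] If all lifts of $W$ are regular in $K$, then so is $W$.
\end{itemize}
This is clear in case (a) of Lemma~\ref{lem:cut}. In case (b), $H^+$ and $H^-$
are PL balls with boundary $\partial F$, by (N). By (C) we can map $F,H^+,H^-$ to
the middle section of a cube and to the two halves of its boundary, and then map
$K_{\le W^+}$ and $K_{\le W^-}$ to the two halves of the cube. This proves $(*)$.

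(1) We use induction on $|E|$. A non-zero member with entry $0$ at some $e$ is
regular, by induction applied to $L/e$. Suppose that a non-zero $T\in L$ is not
regular; then it has no zero entry. We claim that \emph{reversing any entry $T_e$
gives another member of $L$ that is not regular.}

Put $R=E\setminus e$. If some non-zero member of $L$ vanishes on $R$, then $L$
contains both unit vectors at $e$, by (L2). By (L1), reversing the coordinate
$e$ is then a symmetry of $L$, and the claim follows.

Otherwise no point of $K$ has label $0$ on $R$. Put $W=T|_R$. Every non-zero
$V<W$ in $L_R$ has a zero entry, so its lifts are regular. Thus $V$ is regular in
$K$ by $(*)$, and in $|L_R|$ by induction. By Lemma~\ref{lem:cone}, $K_{<W}$ is
PL homeomorphic to $|L_R|_{<W}$, which is a PL sphere by induction. As $K_{<T}$
is not a PL sphere, we are in case (b) of Lemma~\ref{lem:cut}, say with $T=W^+$.
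We know that $F$ is a PL ball with boundary $K_{<W^0}$ and that $H^+\cup H^-$ is
a PL sphere. Suppose that $W^-$ were regular, so that $F\cup H^-$ is a PL sphere.
Then $H^-$ is a PL ball with boundary $\partial F$ by (N), and so is $H^+$ by (N)
again. Hence $K_{<T}=F\cup H^+$ is a PL sphere, a contradiction. This proves the
claim.

By the claim, $L$ contains all sign vectors without zeros. Applying (L2) to one
entry at a time gives $L=\Sigma^E$. But then $K_{<T}$ is the barycentric
subdivision of the boundary of a simplex, so $T$ is regular after all.

(2) Deleting one element at a time, we may assume that $B=E\setminus e$. By (1)
and $(*)$, each non-zero member of $L_B$ is regular in $K$ and in $|L_B|$. Apply
Lemma~\ref{lem:cone}.

(3) Take $B$ minimal in (2). For each $b\in B$, some non-zero member of $L_B$
vanishes outside $b$. By (L2) and (L1) we get $L_B=\Sigma^B$, so $|L_B|$ is the
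boundary of a cube.
\end{proof}

\section{Arrangements of oriented pseudospheres}\label{sec:arr}

A \term{pseudosphere} in $\Sp^d$ is a tame, that is, locally flat, embedded
$(d-1)$-sphere. By Brown's generalized Sch\"onflies theorem \cite{B1,B2}, these
are exactly the images of the equator under homeomorphisms of $\Sp^d$. To
\term{orient} a pseudosphere $S$ is to name its two open sides $S^+$ and $S^-$.

\begin{definition}
A family $\A=(S_e)_{e\in E}$ of oriented pseudospheres in $\Sp^d$ is an
\term{arrangement} if the sets $S_R=\bigcap_{e\in R}S_e$, with
$S_\emptyset=\Sp^d$, satisfy the following.
\begin{itemize}
\item[(A1)] Each $S_R$ is a sphere, possibly empty.
\item[(A2)] If $S_R\not\subset S_e$, then $S_R\cap S_e$ is a pseudosphere in
$S_R$, and $S_R$ meets both $S_e^+$ and $S_e^-$.
\end{itemize}
It has \term{full rank} if $S_E=\emptyset$. Two arrangements are
\term{equivalent} if an orientation preserving homeomorphism of $\Sp^d$ carries
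each $S_e^\pm$ of the first to the corresponding side in the second.
\end{definition}

In (A2), the two sides of $S_R\cap S_e$ in $S_R$ are necessarily the sets
$S_R\cap S_e^\pm$. Every subfamily of $\A$ is an arrangement. So is the
\term{contraction} $\A/e$, which consists of the traces on $S_e$ of the members
that do not contain $S_e$. We label $x\in\Sp^d$ by the vector $\sigma(x)$ that
records its side of each $S_e$, and write $L(\A)$ for the set of labels together
with $0$.

The aim of this section is to identify $\A$ with a PL model. This is needed only
for uniqueness. As in \cite{BKMS}, we do not assume that the cells are balls, so
we must exclude wildness where two pseudospheres cross. We quote the following
theorem of Chernavsky and Kirby \cite{K}; a complete proof for all dimensions is
in \cite{Ch}.
\begin{itemize}
\item[(K)] Let two locally flat $(d-1)$-balls in $\R^d$, $d\ge3$, intersect
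exactly in a $(d-2)$-ball that lies in both boundaries and is locally flat in
each of them. Then their union is locally flat.
\end{itemize}
Call a ball $F$ a \term{half} of a pseudosphere $S\supset F$ if the closure of
$S\setminus F$ is a ball with the same boundary.

\begin{lemma}\label{lem:bend}
If halves $F$ and $H$ of pseudospheres in $\Sp^d$ meet exactly in their common
boundary, then $F\cup H$ is a pseudosphere.
\end{lemma}

\begin{proof}
For $d\le2$ every embedded $(d-1)$-sphere is tame, so let $d\ge3$. Parametrize
$F$ and $H$ by a standard half of the equator, in the same way on the boundary.
Each parametrization extends to a homeomorphism of $\Sp^d$, by applying (C) to
the other half of the equator and then to the two hemispheres. So $F\cup H$ is
locally flat outside $\partial F$. Given $p\in\partial F$, take a small round
$(d-2)$-ball about the parameter of $p$ in the boundary of the standard half, and
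cone it to the centre. The images of this sector in $F$ and $H$ satisfy the
hypothesis of (K), and their union is a neighbourhood of $p$ in $F\cup H$.
\end{proof}

For a sign system $L$ and $k\ge-1$, consider the join $M=\Sp^k*|L|$. Give the
points of $\Sp^k$ the label $0$, and every other point the label of its component
in $|L|$. By Theorem~\ref{thm:sphere}, $M$ is a PL sphere in which each non-zero
$U\in L$ is PL regular. We note two consequences.
\begin{itemize}
\item[(i)] The points with label $U$ form a connected set whose closure contains
all points with label $0$.
\item[(ii)] If $U$ has no zero entry, then $M_{<U}$ is a pseudosphere and
$M_{\le U}$ is one of its closed sides.
\end{itemize}
For (ii), the points with label $U$ form an open set, whose complement is a ball
by (N); now apply (C) to both balls.

\begin{theorem}\label{thm:model}
Let $\A$ be an arrangement in $\Sp^d$ over $E\neq\emptyset$, and let
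$k=\dim S_E$. Then $L=L(\A)$ is a sign system, and there is a label preserving
homeomorphism from $\Sp^d$ to $M=\Sp^k*|L|$.
\end{theorem}

\begin{proof}
For $|E|=1$ this is Brown's theorem. Let $|E|>1$. By induction, the theorem holds
for proper subfamilies and for contractions of $\A$, and hence so do (i) and (ii).

We check (L1). Let $U=\sigma(x)\ne0$, $V\in L$ and $R=z(U)$. If $V|_R=0$, then
$U\circ V=U$. Otherwise, by (i) for the subfamily $R$, there are points
arbitrarily close to $x$ with label $V|_R$ on $R$. Those close enough have label
$U\circ V$.

We check (L2). Let $U,V\in L$ differ at $e$ and have the same restriction $W$ to
$R$. If $W=0$, then $S_R\not\subset S_e$, and (A2) applies. Otherwise the set
$N$ of points with label $W$ on $R$ is connected by (i), and it is open in the
sphere $S_{z(W)}$. As $\sigma_e$ is not constant on $N$, the set $N$ meets $S_e$
but is not contained in it. By (A2) it meets both sides of $S_e$.

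By Lemma~\ref{lem:cone}, it remains to show that each non-zero label is regular
in $K=\Sp^d$. For a label with entry $0$ at $e$, this follows by induction from
$\A/e$. So Lemma~\ref{lem:cone} already gives a label preserving homeomorphism
$g$ from $\bigcup_e S_e$ onto the corresponding part of $M$.

Let $T\in L$ have no zero entry, choose any $e$, and put $W=T|_{E\setminus e}$.
In case (a) of Lemma~\ref{lem:cut}, $T$ is regular by induction. In case (b), say
with $T=W^+$, apply (N) to the PL spheres $M_{<W^\pm}$ and pull back by $g$. This
shows that $H^+$ and $H^-$ are balls with boundary $\partial F$. Their union
$K_{<W}$ is a pseudosphere, by (ii) for the subfamily $E\setminus e$, so $H^+$ is
a half of it. By (ii) for $\A/e$, the ball $F$ is a half of $S_e$. Hence
$K_{<T}=F\cup H^+$ is a pseudosphere, by Lemma~\ref{lem:bend}. The points with
label $T$ form a non-empty set that is open and closed in its complement. This
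set is not the whole complement, since the label $W^-$ also occurs. So it is one
of the two sides, and $T$ is regular.
\end{proof}

\section{The chirotope and the hyperline sequence of an arrangement}
\label{sec:read}

Let $\A$ be an arrangement of full rank in $\Sp^{r-1}$. Choose continuous
functions $f_e$ with $\sgn f_e=\sigma_e$, for instance signed distances, and put
$f_{\overline e}=-f_e$. Define $\chi_\A(e_1,\dots,e_r)$ to be $0$ if
$S_{e_1},\dots,S_{e_r}$ have a common point, and otherwise to be the degree of
$$(f_{e_1},\dots,f_{e_r})\colon\Sp^{r-1}\to\R^r\setminus\{0\}$$
in reduced homology. By linear homotopy, this does not depend on the choice of
the $f_e$. The function $\chi_\A$ is alternating, and a label preserving
homeomorphism multiplies it by its own degree.

The map above sends the closed sides of $S_{e_i}$ into opposite half-spaces. By
the Mayer--Vietoris sequence, its degree equals that of the other $r-1$ functions
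on the oriented sphere $S_{e_i}$, up to a sign depending only on $r$ and $i$. We
call this passage to $S_{e_i}$ \term{descent}.

\begin{lemma}\label{lem:vertex}
Let $H$ be an $(r-1)$-tuple such that $S_H$ misses some member of $\A$. Then
$S_H$ consists of two points, and their labels are $\pm\chi_\A(H,\cdot)$.
\end{lemma}

\begin{proof}
By (A2), intersecting with a member lowers the dimension by at most one. So each
entry of $H$ lowers it by exactly one, and $S_H=\{p,q\}$. If $S_H\subset S_e$,
then $\chi_\A(H,e)=\sigma_e(p)=\sigma_e(q)=0$. Otherwise
$\sigma_e(q)=-\sigma_e(p)\ne0$ by (A2). Descent along $H$ then shows that, up to
a sign independent of $e$, $\chi_\A(H,e)$ is the degree of $f_e$ on $\{p,q\}$,
which is $\sigma_e(p)$.
\end{proof}

The hyperline sequence $X(\A)$ of \cite{BKMS} is defined by the same descent. In
rank $1$ it lists the signed indices whose positive side is $\{+1\}$. In rank $2$
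it records the cyclic order in which the circle enters their positive sides. In
higher rank, each oriented circle $\gamma$ that is an intersection of members
gives a hyperline $(Y|Z)$. Here $Z$ is the sequence of the traces on $\gamma$.
For a positive base $[a,b]$ of $Z$, the members containing $\gamma$ leave traces
on $S_a\cap S_b$, and $Y$ is their sequence. By descent and induction on $r$, the
positive bases of $X(\A)$ are therefore the tuples with $\chi_\A=1$. (Orientation
conventions contribute a sign depending only on $r$, which we absorb into the
orientation of $\Sp^{r-1}$.) By Lemma~\ref{lem:hls},
$$X(\A)=X\quad\Longleftrightarrow\quad\chi_\A=\chi_X.$$

\section{The topological representation theorem}\label{sec:trt}

\begin{theorem}[Topological Representation Theorem]
Every hyperline sequence $X$ of rank $r$ over $E=\{1,\dots,n\}$ equals $X(\A)$
for some arrangement $\A$ of $n$ oriented pseudospheres of full rank in
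$\Sp^{r-1}$. Any two such arrangements are equivalent.
\end{theorem}

\begin{proof}
Put $\chi=\chi_X$ and $L=L(\chi)$. By Theorem~\ref{thm:cov}, $L$ is a sign system.

\emph{Existence.} Let $\A$ consist of the sets $S_e=\{x\in|L|:x_e=0\}$, with
sides $S_e^\pm=\{x\in|L|:\pm x_e>0\}$. A covector that vanishes on a set vanishes
on its closure, since this is true of cocircuits. So no non-zero covector
vanishes on a basis $B$. The cocircuits $\pm\chi(B\setminus b,\cdot)$ restrict to
the unit vectors on $B$, so $L_B=\Sigma^B$. Theorem~\ref{thm:sphere} thus gives a
PL homeomorphism
$$h_B\colon|L|\to\partial[-1,1]^B$$
that preserves the signs of the coordinates in $B$. In particular, $|L|$ is an
$(r-1)$-sphere. Each $e$ lies in a basis, so $S_e$ is a pseudosphere with sides
$S_e^\pm$.

Given $R\subset E$, choose a basis $I$ of $R$, so that $S_R=S_I$. If
$S_R\not\subset S_e$, then $e\notin\cl(I)$. Extend $I$, or in this case
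$I\cup e$, to a basis $B$. Then $h_B$ turns the spheres in question into
coordinate spheres, and (A1) and (A2) follow. The rank is full because
$0\notin|L|$.

Identify $|L|$ with $\Sp^{r-1}$. A dependent $r$-tuple lies in the zero set of a
cocircuit, so $\chi_\A$ vanishes on it, as does $\chi$. If $H$ is an independent
$(r-1)$-tuple, then it extends to a basis, and the cocircuit $\chi(H,\cdot)$ is a
point of $S_H$. Lemma~\ref{lem:vertex} gives $\chi_\A(H,\cdot)=\pm\chi(H,\cdot)$.
So the ratio $\chi_\A/\chi$ is $\pm1$ on bases, and it is unchanged by a single
exchange. It is therefore constant. After a reflection if necessary,
$\chi_\A=\chi$.

\emph{Uniqueness.} Let $\A'$ be an arrangement of full rank in $\Sp^{r-1}$ with
$\chi_{\A'}=\chi$. By Lemma~\ref{lem:vertex}, $L(\A')$ contains all cocircuits.
By Theorem~\ref{thm:model}, it is closed under composition, so it contains $L$,
and there is a label preserving homeomorphism $\Sp^{r-1}\to|L(\A')|$. Now
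$|L|\subset|L(\A')|$ are spheres of the same dimension, so they are equal. The
homeomorphism therefore carries $\A'$ to $\A$. It preserves the orientation,
since $\chi_{\A'}=\chi_\A\ne0$.
\end{proof}

All homeomorphisms $h_B$ are PL, so the proof also yields the piecewise linear
representation of Edmonds and Mandel.

\end{document}
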